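\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\g{{\mathfrak g}}
\newcommand\ca{{\mathfrak a}}
\newcommand\ch{{\mathfrak h}}
\newcommand\ck{{\mathfrak k}}
\newcommand\cl{{\mathfrak l}}
\newcommand\cn{{\mathfrak n}}
\newcommand\cq{{\mathfrak q}}
\newcommand\rr{{\mathfrak r}}
\newcommand\cs{{\mathfrak s}}
\newcommand\cu{{\mathfrak u}}
\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
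\newcommand\Sc{{\mathcal S}}
\newcommand\U{{\mathcal U}}
\newcommand\V{{\mathcal V}}
\newcommand\W{{\mathcal W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dolbeault cohomology of solvmanifolds]{A Borel--Weil--Bott Formula for the Dolbeault Cohomology of Solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Gamma\backslash G$ be a solvmanifold with an invariant complex structure which commutes with the semisimple part of the adjoint representation. When the Mostow bundle is holomorphic, the Dolbeault cohomology of $X$ is known to be computed by invariant forms twisted by characters. We compute it with no assumption on the lattice or on the Mostow bundle. The answer is a finite sum over weights. Each term is the multiplicity of an explicit unitary representation of $G$ in $L^2(X)$, times a Lie algebra cohomology group with coefficients in a Fock module, shifted by the index of a Hermitian form. The one-dimensional representations give the twisted invariant forms. The others give further classes, which occur already in complex dimension three, where they are counted by the fixed vectors of quantized cat maps.
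\end{abstract}

\maketitle

\section{Introduction}

A \emph{solvmanifold} is a quotient $X=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group and $\Gamma$ is a lattice. It is a \emph{nilmanifold} when $G$ is nilpotent. We call $X$ a \emph{complex solvmanifold} when it carries the complex structure given by a left-invariant complex structure $J$ on $G$.

The de Rham cohomology of $X$ is completely understood. For nilmanifolds it is the cohomology of the Lie algebra $\g$ \cite{No}. In general it is computed by invariant forms multiplied by characters of $G$, which are read off from the semisimple part $\Ad_s$ of the adjoint representation \cite{Ka0,CFK}.

For the Dolbeault cohomology the main results are the following.
\begin{enumerate}
\item On nilmanifolds it is computed by invariant forms. After many partial results, among them \cite{CF,CFGU,FRR}, this was proved by Hasegawa, Sillari and Tomassini \cite{HST}.
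\item Kasuya found finite dimensional complexes which compute it for certain semidirect products $\C^n\ltimes N$ and for complex Lie groups \cite{Ka1,Ka2}.
\item Console, Fino and Kasuya \cite{CFK} studied all complex structures which commute with $\Ad_s$. They constructed a complex $B_\Gamma$ of invariant forms twisted by unitary characters. By \cite[Theorem 5.2]{CFK} and (1), it computes the Dolbeault cohomology \emph{provided that the Mostow bundle is holomorphic}.
\end{enumerate}
In all these cases the cohomology comes from one-dimensional subrepresentations of $L^2(X)$.

The purpose of this paper is to compute the Dolbeault cohomology for \emph{every} complex structure commuting with $\Ad_s$ and \emph{every} lattice. In this generality $B_\Gamma$ gives the wrong answer, because infinite dimensional representations contribute. We determine these representations and their contributions exactly.

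Let $\rr$ be the algebra of $(0,1)$-vectors of the nilshadow of $\g$. A weight $\alpha$ of $\ad_s$ is a complex linear form on $\g$, and there is a unique real form $\ell_\alpha$ such that $i\ell_\alpha+\alpha$ has type $(1,0)$. The form $d\ell_\alpha$ has type $(1,1)$ and so has an index $s_\alpha$. To $\ell_\alpha$ we attach a unitary representation $\pi_\alpha$ of $G$ and an $\rr$-module of polynomials $\F_\alpha$. Our main result (Theorem \ref{main}) is
\[
H^{p,q}_{\bar\partial}(X)\;\cong\;\bigoplus_\alpha\ \Hom_G\big(\pi_\alpha,L^2(X)\big)\otimes H^{q-s_\alpha}\big(\rr;\F_\alpha\otimes{\textstyle\bigwedge}^{p,0}\big)_\alpha .
\]
Here $\alpha$ runs over an explicit finite set and the subscript denotes a weight space. The second factor is finite dimensional and does not involve $\Gamma$. The same formula holds for the tangent bundle and for all tensor bundles.

The terms with $d\ell_\alpha=0$ make up the cohomology of $B_\Gamma$. We thus get a necessary and sufficient condition for $B_\Gamma$ to compute the Dolbeault cohomology (Corollary \ref{model}). It contains (1) and \cite[Theorem 5.2]{CFK}, neither of which is used in the proof. In Example \ref{cat} we evaluate the other terms for a family of threefolds. Complex structures which do not commute with $\Ad_s$, such as those of Inoue, Oeljeklaus--Toma and Endo--Pajitnov manifolds (see \cite{OS}), are not covered by our theorem.

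The proof has two parts. We first show that the smooth vectors of a unitary representation of the nilshadow can be replaced by a Fock module, at the cost of a shift in degree (Theorem \ref{fock}). Results of this type for complex polarizations are due to Moscovici and Verona \cite{MV}, Penney \cite{Pe}, and Rosenberg and Vergne \cite{RV}. We do not assume that $\rr$ lies in a polarization, so we give a direct argument. We then pass from the nilshadow to $X$ through a compact manifold which fibres over tori in two ways, once with fibre $X$ and once with nilmanifold fibres. The use of all the weights at once follows Kasuya \cite{Ka0,Ka2}, and the auxiliary group is Auslander's semisimple splitting \cite{Au}.

\section{Preliminaries}

\subsection{The nilshadow and the semisimple splitting}
Let $\cn$ be the nilradical of $\g$ and $N$ the corresponding subgroup. We identify $A=G/N$ with $\ca=\g/\cn$ and write $\varpi$ for the projections onto $A$ and $\ca$. The map $\ad_s$ of \cite[Section 2.1]{CFK} has the form $\lambda\circ\varpi$, where $\lambda:\ca\to\Der(\g)$ takes commuting semisimple values and $\lambda(\ca)\g\subset\cn$. The \emph{nilshadow} $\cu$ is the vector space $\g$ with the bracket
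\[
[x,y]-\lambda(\varpi x)y+\lambda(\varpi y)x .
\]
It is nilpotent, and $\ca$ acts on it by derivations. Let $U$ be its simply connected group, and put $\tau=\exp\lambda$ and $\hat G=U\rtimes_\tau A$. There are two homomorphisms
\[
p,p':\hat G\to A,\qquad p(x,a)=a,\qquad p'(x,a)=a-\varpi(x).
\]
The kernel of $p$ is $U$ and the kernel of $p'$ is $G$. In particular $\hat G=G\rtimes A$. The group $D=\varpi(\Gamma)$ is a lattice in $A$ \cite{Ra}.

The following lemma is a form of the discrete semisimple splitting \cite{Au}.

\begin{lemma}\label{normal}
After conjugating $\Gamma$ by an element of $N$, there is a subgroup $D'\subset D$ of finite index with $\tau(D')\Gamma=\Gamma$.
\end{lemma}
\begin{proof}
Let $T$ be the Zariski closure of $\tau(D)$. Then $U\rtimes T$ is the algebraic hull of $\Gamma$. It is defined over $\Q$, the elements of $\Gamma$ are rational, and those of a subgroup of finite index are integral (\cite[Proposition 4.40]{Ra}, \cite[Section 3]{BK}). Some conjugate of $T$ under $U$ is defined over $\Q$. Since $U$ is the product of $N$ and the centralizer of $T$, we may assume, after conjugating $\Gamma$ by an element of $N$, that $T$ is defined over $\Q$.

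For $(x,a)\in\Gamma$ both $x$ and $\tau(a)$ are now rational, and the eigenvalues of $\tau(a)$ are algebraic units. So there is a $\tau(D)$-stable lattice $\Delta_1\subset U$ containing the first components of a finite set of generators of $\Gamma$. The group $\Gamma_1=G\cap(\Delta_1\rtimes D)$ is a $\tau(D)$-stable lattice of $G$ containing $\Gamma$. It has only finitely many subgroups of index $[\Gamma_1:\Gamma]$, and the lemma follows.
\end{proof}

Conjugating $\Gamma$ changes neither the complex manifold $X$ nor the representation $L^2(X)$. We therefore fix $D'$ as in the lemma. Throughout the paper we assume:

\begin{condition}\label{cond}
The left-invariant complex structure $J$ commutes with $\ad_s$.
\end{condition}

The space $\rr$ of $(0,1)$-vectors is then an $\ca$-stable subalgebra of $\cu_\C$, and $\cu_\C=\rr\oplus\bar\rr$. Put
\[
\hat\cq=\rr\rtimes\ca_\C\subset\hat\g_\C,\qquad \cq=\hat\cq\cap\g_\C .
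\]
Thus $\cq$ is the algebra of $(0,1)$-vectors of $\g$. Both $\rr$ and $\cq$ are ideals of $\hat\cq$ complementary to $\ca_\C$.

By a \emph{coefficient module} we mean a finite dimensional $\hat\cq$-module $W$ on which $\rr$ acts nilpotently and $\ca$ semisimply. It defines a holomorphic vector bundle $\W$ on $X$ whose Dolbeault complex is the Lie algebra complex $C^*(\cq;C^\infty(X)\otimes W)$. The module $\cu_\C/\rr=\hat\g_\C/\hat\cq=\g_\C/\cq$ gives the tangent bundle, and $\bigwedge^{p,0}=\bigwedge^p(\cu_\C/\rr)^*$ gives $\Omega^p_X$.

\subsection{Representations of nilpotent Lie groups}\label{orbit}
We recall the facts we need from the orbit method; see \cite{CG} and \cite[Section 4.7 and Chapter 6]{Di}. We write $\D_j$ for the Weyl algebra of polynomial differential operators in $j$ variables. It is simple and Noetherian, and its derivations are inner. For a character $\nu$ of a Lie algebra $\ch$, we write $\ch-\nu$ for the set of elements $x-\nu(x)$ with $x\in\ch$.

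The primitive ideals in the enveloping algebra $\U(\cl)$ of a complex nilpotent Lie algebra $\cl$ correspond bijectively to the coadjoint orbits $O\subset\cl^*$. The quotients $\A_O$ are Weyl algebras. On $\U=\U(\cu_\C)$ let $*$ be the antilinear anti-involution with $x^*=-x$ for $x\in\cu$. It carries the ideal of $O$ to the ideal of $-\bar O$.

For $\ell\in\cu^*$ let $\sigma_\ell$ be Kirillov's irreducible unitary representation of $U$ and $\Sc_\ell$ its space of smooth vectors. Then $\Sc_\ell$ is a Schwartz space $\Sc(\R^d)$, and $\U$ acts on it through $\A_\ell=\A_O\cong\D_d$, where $O=U_\C\cdot i\ell$. Different real orbits give different complex orbits. The operators $\sigma_\ell(f)$ with $f\in\Sc(U)$ are all the operators with a Schwartz kernel \cite{Ho}.

Let $\cl_1$ be an ideal containing $[\cl,\cl]$ and let $\mu\in O$. Let $O_1$ be the orbit of $\mu|_{\cl_1}$, and let $\ck$ be the orthogonal of $\cl_1$ for the form $\mu([\cdot,\cdot])$. In the real case we write $\cu_1$, $U_1$ and $\ell_1=\ell|_{\cu_1}$. Kirillov's analysis of ideals of codimension one gives (I) and (II) below.

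\smallskip
(I) Suppose $\ck\subset\cl_1$. Then $O$ contains every extension of every point of $O_1$. For a basis $X_1,\dots,X_j$ of a complement of $\cl_1$, there is an isomorphism $\A_O\cong\D_j\otimes\A_{O_1}$ with
\[
X_j\mapsto\partial/\partial t_j,\qquad x\mapsto e^{t_1\ad X_1}\cdots e^{t_j\ad X_j}x\quad(x\in\cl_1).
\]
It is given by the action on the coinduced modules $\Hom_{\U(\cl_1)}(\U(\cl),E)=E[[t_1,\dots,t_j]]$, for $\A_{O_1}$-modules $E$. In the real case $\sigma_\ell=\Ind_{U_1}^U\sigma_{\ell_1}$, the stabilizer of $\sigma_{\ell_1}$ is $U_1$, and $\Sc_\ell=\Sc(U_1\backslash U;\Sc_{\ell_1})$. The $t_i$ act on this space as the linear functions dual to the $X_i$.

\smallskip
(II) In the real case, suppose $\ck+\cu_1=\cu$. Then $\A_\ell=\A_{\ell_1}\otimes\A'$ and $\Sc_\ell=\Sc_{\ell_1}\hat\otimes\,\Sc'$. An element $x$ of a complement of $\cu_1$ in $\cu$, chosen inside $\ck$, acts as $k_x\otimes1+1\otimes x'$, where $(x')^*=-x'$ and $[x',y']=i\ell([x,y])$. The $x'$ generate $\A'$, and $\Sc'$ is the Schr\"odinger representation of these relations. If the $x'$ commute, then $\A'=\Sc'=\C$.

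\smallskip
(III) Let $X_1,X_2,\dots$ be a basis of $\cu_\C$ whose initial segments span ideals. The kernel of $\U\to\A_\ell$ is generated by elements
\[
y_j=X_j+(\text{a polynomial in }X_1,\dots,X_{j-1}),
\]
where $j$ runs over a subset of the indices. Modulo the preceding ones, each $y_j$ is central and is not a zero divisor (see also \cite{Ped}).

\section{Fock modules}

In this section we find the coadjoint orbits on which $\rr$-cohomology can be supported. The first lemma is Amitsur's countability argument \cite{Am}.

\begin{lemma}\label{amitsur}
Let $z$ be an endomorphism of a finitely generated module $V$ over a Weyl algebra. If $z-c$ is surjective for all $c\ne0$, then $z$ is nilpotent. If $z$ is also surjective, then $V=0$.
\end{lemma}
\begin{proof}
Surjective endomorphisms of a Noetherian module are bijective. Hence $V[z^{-1}]$ is a vector space over $\C(z)$. It has countable dimension over $\C$, so it is zero. Since $V$ is finitely generated, both claims follow.
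\end{proof}

\begin{lemma}\label{null}
Let $O$ be a coadjoint orbit of a complex nilpotent Lie algebra $\cl$, and let $\nu$ be a character of a subalgebra $\ch$. If $V=\A_O/\A_O(\ch-\nu)$ is not zero, then some $\mu\in O$ restricts to $\nu$ on $\ch$.
\end{lemma}
\begin{proof}
We use induction on $\dim\cl$; the case $\dim\cl\le1$ is clear. The centre of $\cl$ acts on $V$ by scalars, so we may add it to $\ch$. If a non-zero central element acts by zero, we divide by it. We may thus assume that the centre is $\C Z$ and that $Z=1$ in $\A_O$. Take $Y$ with $[\cl,Y]=\C Z$. Its centralizer $\cl_1$ is an ideal of codimension one, and (I) applies at every point of $O$.

Suppose first that there is $X\in\ch\setminus\cl_1$. Use (I) with this $X$, and put $\ch_1=\ch\cap\cl_1$. The operator $e^{t\ad X}$ preserves $\ch_1$ and $\nu$. So the left ideal $\A_O(\ch-\nu)$ is generated by $\partial_t-\nu(X)$ and $1\otimes(\ch_1-\nu)$. Hence $\A_{O_1}/\A_{O_1}(\ch_1-\nu)\ne0$. By induction some point of $O_1$ restricts to $\nu$ on $\ch_1$. We extend it by $\mu(X)=\nu(X)$.

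Suppose next that $\ch\subset\cl_1$. Then right multiplication by $Y$ is an endomorphism of $V$. By Lemma \ref{amitsur}, $V/V(Y-c)\ne0$ for some $c$. Use (I) at a point of $O$ with value $c$ on $Y$, and with $[X,Y]=Z$. Then $Y-c=t$, so
\[
V/V(Y-c)=\D_1/\D_1t\ \otimes\ \A_{O_1}/\A_{O_1}(\ch-\nu).
\]
We conclude by induction.
\end{proof}

\begin{definition}
We say that $\ell\in\cu^*$ is \emph{admissible} if $\ell([\rr,\rr])=0$, that is, if $\ell([\cdot,\cdot])$ is $J$-invariant. Its \emph{index} $s(\ell)$ is the number of negative squares of the Hermitian form
\[
h_\ell(Y)=-i\ell([Y,\bar Y]),\qquad Y\in\rr .
\]
An $\rr$-module is \emph{$\ell$-unipotent} if each vector is killed by all sufficiently long products of elements of $\rr-i\ell$.
\end{definition}

Let $\ell$ be admissible. By the Poincar\'e--Birkhoff--Witt theorem there is a unique linear form $\varphi$ on $\U$ with $\varphi(1)=1$ which vanishes on $(\bar\rr-i\ell)\U+\U(\rr-i\ell)$. It satisfies $\varphi(b^*)=\overline{\varphi(b)}$. We define the \emph{Fock module} of $\ell$ and its twist by
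\[
M_\ell=\U/\{b\ |\ \varphi(\U b)=0\},\qquad \F_\ell=M_\ell\otimes\C_{-i\ell},
\]
the latter being an $\rr$-module. Let $v\in M_\ell$ be the class of $1$.

Since $\ad\rr$ is locally nilpotent on $\U$, the module $M_\ell$ is $\ell$-unipotent. The map $b\mapsto\varphi(\,\cdot\;b)$ embeds it in
\[
I_\ell=\Hom_{\U(\bar\rr)}(\U,\C_{i\ell}),
\]
which is $\U(\rr)^*$ as an $\rr$-module. So $\F_\ell$ is a space of polynomials on the group $R=\exp\rr$, and the only vectors of $M_\ell$ killed by $\rr-i\ell$ are the multiples of $v$. It follows that $M_\ell$ is simple.

\begin{lemma}\label{real}
Let $\ell$ be admissible and $O=-\bar O$. If $\A_O$ has a non-zero $\ell$-unipotent module, then $i\ell\in O$. Moreover $M_\ell$ is an $\A_\ell$-module.
\end{lemma}
\begin{proof}
By Lemma \ref{null} there is $\mu\in O$ equal to $i\ell$ on $\rr$. Then $\mu'=-\bar\mu$ lies in $O$ and equals $i\ell$ on $\bar\rr$. The set $\bar RR$ is open in $U_\C$. It is also closed, being an orbit of a unipotent group on an affine variety. So $U_\C=\bar RR$ (compare \cite{HRSTW}), and $r\mu=r'\mu'$ for some $r\in R$ and $r'\in\bar R$. This point equals $i\ell$ both on $\rr$ and on $\bar\rr$, so it is $i\ell$.

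The annihilator $\{b\ |\ \varphi(\U b\,\U)=0\}$ of $M_\ell$ is primitive and $*$-invariant. By the first part it is the ideal of $U_\C\cdot i\ell$.
\end{proof}

\section{Unitary representations of the nilshadow}

\subsection{Comparison with the Fock module}

\begin{theorem}\label{fock}
Let $\ell$ be admissible, and write $\A=\A_\ell$, $M=M_\ell$, $\Sc=\Sc_\ell$. Then:
\begin{enumerate}
\item every $\ell$-unipotent $\A$-module is a direct sum of copies of $M$;
\item $\Ext^q_\A(M,M)$ is $\C$ for $q=0$ and zero otherwise;
\item $\Ext^q_\A(M,\Sc)$ is $\C$ for $q=s(\ell)$ and zero otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The statement involves only $(\cu,J,\ell)$. We use induction on $\dim\cu$, starting from $\cu=0$.

A proper subalgebra of a nilpotent Lie algebra does not surject onto the abelianization. So some non-zero linear form vanishes on $\rr+[\cu_\C,\cu_\C]$. Its real kernel is a $J$-invariant ideal $\cu_1\supset[\cu,\cu]$ of codimension two. We mark the objects attached to $(\cu_1,\ell_1)$ with the subscript $1$. The orthogonal $\ck$ of $\cu_1$ is $J$-invariant, so there are two cases.

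\smallskip
\emph{Case 1: $\ck+\cu_1=\cu$.} Choose $Y\in\rr\cap\ck_\C$ outside $\rr_1$, and use (II) with the complement spanned by the real and imaginary parts of $Y$. The vector $Y$ is $h_\ell$-orthogonal to $\rr_1$. Thus $s(\ell)=s(\ell_1)+1$ if $h_\ell(Y)<0$, and $s(\ell)=s(\ell_1)$ otherwise.

If $h_\ell(Y)=0$, then $\A=\A_1$ and $\Sc=\Sc_1$. An $\ell$-unipotent module is $\ell_1$-unipotent, so $M\cong M_1$ and the theorem follows by induction.

Let $h_\ell(Y)\ne0$. Since $[Y,\rr_1]\subset\rr_1\cap\ker\ell$, the vector $k_Yv_1$ is killed by $\rr_1-i\ell$. So $k_Yv_1=cv_1$ for some $c\in\C$. Put $b=Y'+c-i\ell(Y)\in\A'$. Then
\[
[b,b^*]=h_\ell(Y),
\]
and $\A'$ is the Weyl algebra generated by $b$ and $b^*$. By induction an $\ell$-unipotent $\A$-module has the form $M_1\otimes E'$ for an $\A'$-module $E'$. The element $Y-i\ell(Y)$ acts on $v_1\otimes E'$ as $b$, so $b$ is locally nilpotent on $E'$. Hence $E'$ is a sum of copies of $M'=\A'/\A'b$. This proves (1), with $M\cong M_1\otimes M'$.

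The groups $\Ext_{\A'}(M',\cdot)$ are the kernel and the cokernel of $b$. On $M'$ the operator $b$ is surjective with one-dimensional kernel, which gives (2). On $\Sc'=\Sc(\R)$ it is an annihilation operator if $h_\ell(Y)>0$, hence surjective with one-dimensional kernel. If $h_\ell(Y)<0$ it is a creation operator, hence injective with closed image of codimension one. This gives (3).

\smallskip
\emph{Case 2: $\ck\subset\cu_1$.} By (I) the orbit of $\ell$ has dimension four more than the orbit of $\ell_1$. So the rank of $h_\ell$ exceeds that of its restriction to the hyperplane $\rr_1$ by two, and $s(\ell)=s(\ell_1)+1$.

Choose $Y\in\rr\setminus\rr_1$ and apply (I) to the basis $(\bar Y,Y)$, with dual coordinates $(z,w)$. The element $z\in\A$ commutes with $\rr$. So it acts by right multiplication on $V=\A/\A(\rr-i\ell)$. As in the proof of Lemma \ref{null}, we have
\begin{equation}\label{fibre}
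V/Vz=M'\otimes\A_1/\A_1(\rr_1-i\ell),\qquad M'=\D_2\big/\D_2\big(z,\ \partial_w-i\ell(Y)\big).
\end{equation}

For $c\ne0$ choose $g\in U$ with $z(g)=c$. We may also realize $\sigma_\ell$ as induced from the conjugate of $\sigma_{\ell_1}$ by $g$, and then $z$ is replaced by $z-c$. This conjugate is not equivalent to $\sigma_{\ell_1}$. By Lemma \ref{real}, the second factor in the corresponding formula \eqref{fibre} is zero. So $V=V(z-c)$, and $z$ is nilpotent on $V$ by Lemma \ref{amitsur}.

By \eqref{fibre} and induction, $V$ has a finite filtration whose quotients are copies of the simple module $M'\otimes M_1$. The Koszul complex of $z$ and $\partial_w-i\ell(Y)$ shows that this module has no higher self-extensions. Every finitely generated $\ell$-unipotent module has a finite filtration by quotients of $V$. So (1) and (2) hold, with $M\cong M'\otimes M_1$.

By Borel's theorem, Taylor expansion at the origin of $U_1\backslash U$ is a surjection of $\A$-modules
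\[
\Sc=\Sc(U_1\backslash U;\Sc_1)\longrightarrow\Sc_1[[z,w]].
\]
Its kernel consists of the functions which are flat at the origin. Multiplication by $z$ is bijective on them, so the Koszul complex shows that the kernel does not contribute to $\Ext_\A(M,\cdot)$. On $\Sc_1[[z,w]]$ the element $z$ is injective with cokernel $\Sc_1[[w]]$. On this cokernel $\partial_w-i\ell(Y)$ is surjective with kernel isomorphic to $\Sc_1$. Therefore
\[
\Ext^q_\A(M,\Sc)\cong\Ext^{q-1}_{\A_1}(M_1,\Sc_1),
\]
which proves (3).
\end{proof}

\subsection{Extension to the semisimple splitting}
Suppose now that $\ell$ is admissible and $\ca$-invariant. Then $\ca$ acts on $\A_\ell$ by derivations, and it acts compatibly and semisimply on $M_\ell$, killing $v$. So for $a\in\ca$ there is a unique $h_a\in\A_\ell$ with
\[
\ad h_a=\lambda(a),\qquad h_av=0 .
\]
The elements $[h_a,h_b]$ and $h_a+h_a^*$ are central, hence scalars. Applying $\varphi$ shows that they vanish. Thus every $\A_\ell$-module is a $\hat\g$-module.

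\begin{lemma}
There is a unique extension $\Pi_\ell$ of $\sigma_\ell$ to a unitary representation of $\hat G$ with space of smooth vectors $\Sc_\ell$ in which each $a\in\ca$ acts by $h_a$.
\end{lemma}
\begin{proof}
This is standard (compare \cite{Du}). Since $A$ fixes $\ell$, the representation $\sigma_\ell$ extends to a unitary representation $\Pi$ of $U\rtimes\tilde A$, where $\tilde A$ is a central extension of $A$ by the circle. Fix a smooth vector $w\ne0$ of $\Pi$. Each vector of $\Sc_\ell$ has the form $\sigma_\ell(f)w$ with $f\in\Sc(U)$, so it is smooth for $\Pi$. A lift of $a\in\ca$ acts on $\Sc_\ell$ by an operator whose difference with $h_a$ commutes with $\A_\ell$. This difference is therefore an imaginary scalar. Since the $h_a$ commute, they split the extension $\tilde A$.
\end{proof}

For $\theta\in\ca^*$ the construction gives
\begin{equation}\label{twist}
\Pi_{\ell+\theta\circ\varpi}=\Pi_\ell\otimes e^{i\theta\circ(p-p')},\qquad \F_{\ell+\theta\circ\varpi}=\F_\ell,\qquad s(\ell+\theta\circ\varpi)=s(\ell).
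\end{equation}

\begin{prop}\label{compare}
Let $\ell$ be admissible and $\ca$-invariant. Let $\cs$ be $\rr$ or $\hat\cq$, and let $F$ be a finite dimensional $\cs$-module whose dual is $\ell$-unipotent.
\begin{enumerate}
\item If $\ell'\notin U\cdot\ell$, then $H^*(\rr;\Sc_{\ell'}\otimes F)=0$.
\item There are isomorphisms $H^q(\cs;\Sc_\ell\otimes F)\cong H^{q-s(\ell)}(\cs;M_\ell\otimes F)$, natural in $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\A=\A_{\ell'}$ and $\cs=\rr$ in case (1), and $\A=\A_\ell$ in case (2). Consider the standard complex of free left $\A$-modules
\[
K=\A\otimes^L_{\U(\cs)}F^*=\A\otimes{\textstyle\bigwedge}\cs\otimes F^*.
\]
For each $\A$-module $E$ we have $H^*(\cs;E\otimes F)=\Ext^*_\A(K,E)$. By Cartan's formula, left multiplication by $Y\in\rr$ on $K$ is homotopic to the tensor product of the adjoint actions on $\A$ and $\bigwedge\cs$ with the action on $F^*$. The latter action is $\ell$-unipotent. Hence so are the homology modules of $K$.

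In case (1) they vanish by Lemma \ref{real}. In case (2) they are finite sums of copies of $M_\ell$. A generator of $\Ext_\A^{s(\ell)}(M_\ell,\Sc_\ell)$ is a morphism $M_\ell\to\Sc_\ell[s(\ell)]$ in the derived category. By Theorem \ref{fock} it induces an isomorphism on $\Ext_\A(M_\ell,\cdot)$, and hence on $\Ext_\A(K,\cdot)$.
\end{proof}

\begin{lemma}\label{weights}
Let $\ell$ be admissible and $\ca$-invariant, and let $W$ be a coefficient module. Then $H^*(\rr;\F_\ell\otimes W)$ is finite dimensional, and its $\ca$-weights are weights of $\bigwedge\cu_\C^*\otimes W$.
\end{lemma}
\begin{proof}
By filtering $W$ we reduce to $W=\C$. Put $K_0=\U/\U(\rr-i\ell)$ and $K=\A_\ell\otimes^L_\U K_0$. By Theorem \ref{fock} and the previous proof, there is an $\ca$-equivariant isomorphism $K\cong M_\ell\otimes V$ in the derived category, where $V^*=H^*(\rr;\F_\ell)$. Therefore
\[
\Ext_\U(K,I_\ell)=V^*\otimes\Ext_\U(M_\ell,I_\ell).
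\]
This space contains $V^*$, because the inclusion $M_\ell\subset I_\ell$ has weight zero.

On the other hand $\Ext_\U(K_0,I_\ell)=H^*(\rr;\U(\rr)^*\otimes\C_{-i\ell})=\C$. In (III) take the $X_j$ to be weight vectors, and replace each $y_j$ by its component of the weight of $X_j$. Then $K$ is obtained from $K_0$ by taking successively the cones of the $y_j$. So $\Ext_\U(K,I_\ell)$ is isomorphic to a subquotient of the $\ca$-module $\bigwedge\cu_\C^*$.
\end{proof}

\section{Dolbeault cohomology}

For $\alpha\in\ca_\C^*$ let $\ell_\alpha\in\cu^*$ be the unique real form such that
\[
i\ell_\alpha(Y)=-\alpha(\varpi Y)\qquad\text{for all }Y\in\rr .
\]
It is admissible and $\ca$-invariant. By $\ca$-invariance, $d\ell_\alpha$ is the same form on $\g$ and on $\cu$. We put
\[
s_\alpha=s(\ell_\alpha),\qquad \F_\alpha=\F_{\ell_\alpha},\qquad \pi_\alpha=\Pi_{\ell_\alpha}|_G .
\]

\begin{theorem}\label{main}
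Let $X=\Gamma\backslash G$ be a complex solvmanifold satisfying Condition \ref{cond}, and let $W$ be a coefficient module. Then, for every $q$,
\[
H^q(X,\W)\cong\bigoplus_\alpha\ \Hom_G\big(\pi_\alpha,L^2(X)\big)\otimes H^{q-s_\alpha}(\rr;\F_\alpha\otimes W)_\alpha ,
\]
where $\alpha$ runs over the distinct weights of $\ca$ on $\bigwedge\cu_\C^*\otimes W$. All the spaces on the right are finite dimensional.
\end{theorem}

The proof takes place on the compact manifold
\[
\hat X=\hat\Gamma\backslash\hat G,\qquad\hat\Gamma=\Gamma\rtimes D'.
\]
The map $p'$ fibres $\hat X$ over $A/D'$ with fibre $X$. Since $p(\hat\Gamma)=D$, the map $p$ fibres it over $A/D$. The fibres of $p$ are the $U$-orbits $\tau(a)^{-1}\Delta\backslash U$, where $\Delta=\hat\Gamma\cap U$. We write $m(\Pi)$ for the multiplicity of an irreducible representation $\Pi$ of $\hat G$ in $L^2(\hat X)$.

\begin{lemma}\label{mult}
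Let $\ell$ be admissible and $\ca$-invariant, and put $\Pi=\Pi_\ell$. Let $\Theta\subset\ca^*$ be a set such that the $e^{i\theta}$, $\theta\in\Theta$, restrict to each unitary character of $D'$ exactly once. Then
\[
\sum_{\theta\in\Theta}m(\Pi\otimes e^{i\theta\circ p'})=\dim\Hom_G(\Pi,L^2(X))<\infty .
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{free}
\Pi\otimes e^{i\theta\circ p'}\cong\Pi\quad\Longrightarrow\quad\theta=0 .
\end{equation}
An equivalence gives an automorphism $\kappa$ of $\A_\ell$ with $\kappa(x)=x-i\theta(\varpi x)$ for $x\in\cu$, and $\kappa(h_a)=h_a+i\theta(a)$. The operator $\kappa-1$ is locally nilpotent. So $\log\kappa$ is a derivation $\ad b$, and $[b,h_a]=i\theta(a)$. Hence $(\ad h_a)^2b=0$. As $\ad h_a$ is semisimple, $\theta(a)=0$.

Put $H=G\rtimes D'$. The compact torus $\hat G/H$ acts on the commutant of $\Pi(H)$. By \eqref{free} its only eigenvectors are the scalars, so $\Pi|_H$ is irreducible.

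Let $\rho$ be an irreducible unitary representation of $H$. The restriction of $\Ind_H^{\hat G}\rho$ to $H$ is the direct integral of the conjugates of $\rho$. So $\Ind_H^{\hat G}\rho$ can contain $\Pi$ only if $\rho\cong\Pi|_H$. In that case it is the sum of the twists of $\Pi$ by the characters of $\hat G/H$, and it contains $\Pi$ once by \eqref{free}. The same holds for each twist of $\Pi$. Since $X=\hat\Gamma\backslash H$ and $L^2(\hat X)=\Ind_H^{\hat G}L^2(X)$, we get
\[
m(\Pi\otimes e^{i\theta\circ p'})=\dim\Hom_H(\Pi\otimes e^{i\theta\circ p'},L^2(X)).
\]
These are the dimensions of the eigenspaces of $D'$ on $E=\Hom_G(\Pi,L^2(X))$.

If $E=0$ we are done. Otherwise $\Pi|_G$ has an irreducible subrepresentation $\pi$. The connected group $A$ preserves its isotypic component, so $\Pi|_G=\pi\otimes L$ for a Hilbert space $L$. The action of $A$ on the commutant $B(L)$ fixes only the scalars. It is implemented by unitary operators which commute up to scalars. Each of them is thus an eigenvector for $A$, and so is a scalar by \eqref{free}. Hence $L=\C$ and $\Pi|_G$ is irreducible. Then $E$ is a finite dimensional unitary $D'$-module, and the lemma follows.
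\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the fibration $p'$.} The group $D'$ acts on $X$ and $\W$ by holomorphic automorphisms. Let $F$ be a finite dimensional representation of $A$, viewed as a $\hat G$-module through $p'$. Write the points of $\hat G$ as $ga$, with $g\in G$ and $a\in A$, and let $a$ act on the value of a cochain at $ga$. This identifies
\[
C^*(\hat\cq;C^\infty(\hat X)\otimes W\otimes F)
\]
with the complex of $D'$-invariant differential forms on $A$ with values in $C^*(\cq;C^\infty(X)\otimes W)\otimes F$. Filter by the degree on $A$. By Hodge theory on $X$, the resulting spectral sequence has
\[
E_2=H^*\big(D';H^*(X,\W)\otimes F\big).
\]

Let $\Pol$ be the space of polynomials on $A$, with the action by translations, and let $\Pol_k$ be the part of degree at most $k$. If $E$ is a finite dimensional $D'$-module, then $H^j(D';E\otimes\Pol)$ vanishes for $j>0$. For $j=0$ it is isomorphic to the generalized $1$-eigenspace of $E$.

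Choose $\Psi\subset\ca_\C^*$ such that the $e^\psi$, $\psi\in\Psi$, restrict to each element of $\Hom(D',\C^*)$ exactly once. Put $F_{\psi,k}=W\otimes\C_{\psi\circ p'}\otimes\Pol_k$. We obtain
\begin{equation}\label{step1}
H^q(X,\W)\cong\bigoplus_{\psi\in\Psi}\ \varinjlim_k\,H^q\big(\hat\cq;C^\infty(\hat X)\otimes F_{\psi,k}\big).
\end{equation}

\smallskip
\emph{Step 2: the fibration $p$.} Fix $\psi$ and $k$, and put $\ell=\ell_{-\psi}$. We have $p'=-\varpi$ on $\rr$, so the dual of $F_{\psi,k}$ is $\ell$-unipotent. Let $\V_\ell\subset L^2(\hat X)$ be the $\sigma_\ell$-isotypic part for $U$, and let $\V$ be its orthogonal complement. Both are $\hat G$-invariant, since $A$ fixes $\ell$.

The complex $C^*(\rr;C^\infty(\hat X)\otimes F_{\psi,k})$ is a family of elliptic complexes on the fibres of $p$. Its Laplacian is a matrix over $\U$, so it commutes with the projections onto $U$-subrepresentations. By Proposition \ref{compare}(1), the harmonic forms on each fibre are $\sigma_\ell$-isotypic. The multiplicity of $\sigma_\ell$ in $L^2(\tau(a)^{-1}\Delta\backslash U)$ does not depend on $a$. Hence the harmonic spaces have constant dimension, and the Green operators form a smooth family.

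This family contracts $C^*(\rr;\V^\infty\otimes F_{\psi,k})$. By the Hochschild--Serre spectral sequence, $\V$ does not contribute to \eqref{step1}.

The representation $\V_\ell$ is a discrete sum of irreducible ones, and these have the form $\Pi_\ell\otimes e^{i\theta\circ p}$ with $\theta\in\ca^*$. The complex of $\hat\cq$ is elliptic on $\hat X$, because $\hat\cq$ and its conjugate span $\hat\g_\C$. So Hodge theory and Proposition \ref{compare}(2) give, compatibly with $k$,
\begin{equation}\label{step2}
\begin{split}
&H^q\big(\hat\cq;C^\infty(\hat X)\otimes F_{\psi,k}\big)\\
&\qquad\cong\bigoplus_{\theta\in\ca^*}\C^{\,m(\Pi_\ell\otimes e^{i\theta\circ p})}\otimes H^{q-s(\ell)}\big(\hat\cq;M_\ell\otimes\C_{i\theta\circ p}\otimes F_{\psi,k}\big).
\end{split}
\end{equation}

\smallskip
\emph{Step 3: the limit.} Put $\alpha=-\psi-i\theta$. Then $\ell=\ell_\alpha-\theta\circ\varpi$. By \eqref{twist} we have $s(\ell)=s_\alpha$ and
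\[
\Pi_\ell\otimes e^{i\theta\circ p}=\Pi_{\ell_\alpha}\otimes e^{i\theta\circ p'}.
\]
Moreover $M_\ell\otimes\C_{i\theta\circ p}\otimes F_{\psi,k}=E_\alpha\otimes\Pol_k$, where
\[
E_\alpha=\F_\alpha\otimes W\otimes\C_{-\alpha\circ p}.
\]
The ideal $\cq$ acts trivially on $\Pol$, and $\ca$ acts semisimply on $C^*(\cq;E_\alpha)$. So the Hochschild--Serre spectral sequence identifies $H^*(\hat\cq;E_\alpha\otimes\Pol)$ with the weight zero part of $H^*(\cq;E_\alpha)$.

The weight zero part of $C^*(\cq;E_\alpha)$ is the relative complex $C^*(\hat\cq,\ca_\C;E_\alpha)$. This is also the weight zero part of $C^*(\rr;E_\alpha)$. Hence
\[
H^*(\hat\cq;E_\alpha\otimes\Pol)\cong H^*(\rr;\F_\alpha\otimes W)_\alpha .
\]

We insert this in \eqref{step1} and \eqref{step2}, and collect the terms with a given $\alpha$. The set of $\theta$ with $-\alpha-i\theta\in\Psi$ is a set $\Theta$ as in Lemma \ref{mult}. So $H^{q-s_\alpha}(\rr;\F_\alpha\otimes W)_\alpha$ occurs exactly $\dim\Hom_G(\pi_\alpha,L^2(X))$ times. By Lemma \ref{weights} this space is finite dimensional, and it is zero unless $\alpha$ is a weight of $\bigwedge\cu^*_\C\otimes W$.
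\end{proof}

\section{Twisted invariant forms and an example}

Suppose that $d\ell_\alpha=0$. Then $s_\alpha=0$, $\F_\alpha=\C$, and $\pi_\alpha$ is the unitary character $\beta_\alpha$ of $G$ with differential $i\ell_\alpha$. It occurs in $L^2(X)$ once if it is trivial on $\Gamma$, and otherwise not at all. Put
\[
B_\Gamma(W)=\bigoplus_{d\ell_\alpha=0,\ \beta_\alpha|_\Gamma=1}\beta_\alpha\cdot\big({\textstyle\bigwedge}\cq^*\otimes W\big)_\alpha .
\]
For $W=\bigwedge^{p,0}$ and a holomorphic Mostow bundle, this is the complex $B^{p,*}_\Gamma$ of \cite{CFK}.

\begin{cor}\label{model}
Assume Condition \ref{cond}. The inclusion of $B_\Gamma(W)$ in the Dolbeault complex of $\W$ induces an isomorphism in cohomology if and only if, for every weight $\alpha$ with $d\ell_\alpha\neq0$, either $\pi_\alpha$ does not occur in $L^2(X)$ or $H^*(\rr;\F_\alpha\otimes W)_\alpha=0$. In particular it does so if $J\cn=\cn$.
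\end{cor}
\begin{proof}
The complex $B_\Gamma(W)$ is a direct summand of the Dolbeault complex. Since $i\ell_\alpha+\alpha\circ\varpi$ vanishes on $\rr$, its $\alpha$-th summand is $C^*(\rr;W)_\alpha$. So its cohomology accounts exactly for the terms of Theorem \ref{main} with $d\ell_\alpha=0$. If $J\cn=\cn$, then every $\ell_\alpha$ vanishes on $\cn$ and is therefore closed.
\end{proof}

The remaining terms do occur, and Theorem \ref{main} evaluates them.

\begin{ex}\label{cat} (\textbf{Quantized cat maps})
On $\C^2$ consider the form $\omega(v,w)={\rm Re}(v_1\bar w_2-v_2\bar w_1)$. It has type $(1,1)$ and Hermitian signature $(1,1)$, and it is preserved by $SL(2,\R)$. Let $N=\C^2\times\R$ with the product
\[
(v,u)(w,u')=(v+w,\ u+u'+\omega(v,w)),
\]
and put $N_\Z=\Z[i]^2\times\Z$. Let $B\in SL(2,\Z)$ have eigenvalues $e^{\pm\kappa}$ with $\kappa>0$. Put $G=N\rtimes\R$, where $t$ acts by $B^t$, and $\Gamma=N_\Z\rtimes\Z$.

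Write $T=\partial/\partial t$ and $Z=\partial/\partial u$. For a real number $\nu>0$, let $J_\nu$ be the standard complex structure on $\C^2$, extended by
\[
J_\nu T=\frac{\kappa}{2\pi\nu}\,Z .
\]
It is integrable and satisfies Condition \ref{cond}. The Mostow bundle has base a circle, so it is not holomorphic. We write $X_\nu=(\Gamma\backslash G,J_\nu)$.

The nilshadow is $\cn\oplus\R T$, and $\rr$ is abelian. The weights are the forms $\alpha_k$ with $\alpha_k(T)=k\kappa$, $k\in\Z$. The form $\ell_{\alpha_k}$ has value $2\pi k\nu$ on $Z$ and vanishes on $T$ and on $\C^2$. The term $k=0$ of Theorem \ref{main} is the invariant cohomology $H^{p,q}_{\bar\partial}(\g,J_\nu)$.

For $k\ne0$ the index is $1$ and $\F_{\alpha_k}=\C[z_1,z_2]$. Two basis vectors of $\rr$ act as $\partial/\partial z_1$ and $\partial/\partial z_2$. The central vector $T+iJ_\nu T$ acts by zero, both on $\F_{\alpha_k}$ and on $\bigwedge^{p,0}$. Hence $H^j(\rr;\F_{\alpha_k}\otimes\bigwedge^{p,0})$ is $\bigwedge^{p,0}$ for $j=0,1$, and zero otherwise. The only non-zero weights of the spaces $\bigwedge^{p,0}$ are $\alpha_{\pm1}$. Each occurs once for $p=1$ and once for $p=2$.

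The representations $\pi_{\alpha_{\pm1}}$ are complex conjugate. On $N$ they are the Schr\"odinger representations with central characters $e^{\pm2\pi i\nu u}$. The group $\R$ acts through the oscillator representation of $SL(2,\R)$. Indeed the normalization $h_av=0$ makes sense on all of $\mathfrak{sl}(2,\R)$, which is perfect.

The multiplicity of $\pi_{\alpha_1}$ in $L^2(X_\nu)$ is the dimension of its space of $\Gamma$-invariant distributions. It is zero unless $\nu$ is an integer. In that case the $N_\Z$-invariant distributions form a space of dimension $4\nu^2$. The group $SL(2,\Z)$ acts on it by the finite Weil representation $\rho_\nu$ of the binary form $\nu(x^2+y^2)$, or by its dual. The operator $\rho_\nu(B)$ is the tensor square of a quantized cat map in the sense of \cite{HB}. Put $m_\nu=\dim\ker(\rho_\nu(B)-1)$ for integral $\nu$, and $m_\nu=0$ otherwise. We obtain all the Hodge numbers:
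\[
h^{p,q}(X_\nu)=\dim H^{p,q}_{\bar\partial}(\g,J_\nu)+
\begin{cases}2m_\nu&\text{if }p,q\in\{1,2\},\\ 0&\text{otherwise.}\end{cases}
\]
The representation $\rho_\nu$ is trivial on matrices congruent to the identity modulo $4\nu$ \cite{Sch}. For instance $m_1=4$ when $B=\left(\begin{smallmatrix}5&4\\16&13\end{smallmatrix}\right)$. So the hypothesis on the Mostow bundle cannot be removed from \cite[Theorem 5.2]{CFK}.
\end{ex}

\begin{rem}
Fix $B$ congruent to the identity modulo $4$, and take the integer $\nu=\sinh(k\kappa)/\sinh\kappa$. Then $B^{2k}-1=\nu B^k(B-B^{-1})$ is divisible by $4\nu$, so $\rho_\nu(B)^{2k}=1$.

The operator $\rho_\nu(B^j)$ normalizes an irreducible finite Heisenberg group over $(\Z/2\nu)^4$. So $|\tr\rho_\nu(B^j)|^2$ is at most the number of fixed points of $B^j$ on $(\Z/2\nu)^4$. For $j\neq0$ this gives $|\tr\rho_\nu(B^j)|\le|\det(B^j-1)|\le e^{|j|\kappa}$. Averaging over $-k<j\le k$, we get
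\[
m_\nu\ge\frac{2\nu^2}{k}-e^{k\kappa},
\]
which tends to infinity with $k$. Thus $h^{1,1}$ is unbounded along the connected family $J_\nu$ of invariant complex structures on a single solvmanifold.
\end{rem}

\end{document}
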